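\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Path regularity under Hermite noise]{A Dudley--Fernique theorem and a comparison principle for Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study path regularity of processes driven by the Hermite noise of order $n$, that is, by the $n$th Wick power of a fractional Gaussian field on $\R^d$. A moving average of this noise with an arbitrary kernel is shown to be continuous if and only if $n$ entropy integrals converge. Otherwise it is unbounded on every ball. For $n=1$ this is the Dudley--Fernique theorem. A necessary and sufficient condition for modular H\"older continuity follows. We also prove that raising the order cannot improve the paths: up to a constant, the expectation of every seminorm increases with $n$. The order makes no difference in a Banach space exactly when the space has finite cotype.
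\end{abstract}

\maketitle

\section{Introduction}

Continuity of stationary Gaussian processes is completely understood. By the theorems of Dudley \cite{Dud} and Fernique \cite{Fer}, such a process has continuous paths if and only if the square root of its metric entropy is integrable. Finer information is available for particular processes. For example, the paths of a fractional Brownian motion with Hurst parameter $\alpha$ lie in the Besov--Orlicz space $B^\alpha_{\varPhi_2,\infty}$, where $\varPhi_\beta(x)=\mathrm e^{x^\beta}-1$; see \cite{Cie,Ver}.

Less is known in higher Wiener chaoses. \v Coupek and Ondrej\'at \cite{CO} gave sufficient conditions for Besov--Orlicz regularity there. They showed that the Hermite process of order $n$ has paths in $B^\alpha_{\varPhi_{2/n},\infty}$, and they pointed out that this regularity deteriorates as $n$ grows. Pointwise oscillations are treated in \cite{Aya,DL}. Moving averages of Wick powers were studied by Marcus and Rosen \cite{MR1,MR2} in connection with additive functionals and intersection local times of L\'evy processes. They obtained sufficient conditions for continuity, and necessary ones for special classes of second order. Lata\l a's moment estimates \cite{Lat} have recently been extended to all Banach spaces \cite{BMM,Zha}. These extensions take the expected norm as an input, so they do not decide whether it is finite.

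This article answers two questions for processes driven by Hermite noise. What exactly is needed for continuity? And is the loss of regularity with growing order a feature of the Besov--Orlicz scale, or a general law?

\subsection{Main results}
Let $R_n$ be the Hermite noise of order $n$ and let $X(t)=R_n(f(\cdot-t))$, where $f$ is any kernel for which $X$ is defined. Theorem \ref{thm:cont} states that $X$ is continuous if and only if
\[
\int_0^\infty\bigl(\log\mathcal N([0,1]^d,d_r,\varepsilon)\bigr)^{r/2}\dd\varepsilon<\infty,\qquad r=1,\dots,n.
\]
Here $\mathcal N$ is the covering number, $d_1$ is the usual $L^2$-distance, and $d_2,\dots,d_n$ are given by Sobolev multiplier norms of the increments of $f$. The theorem also determines $\E\sup|X|$ up to constants. We know of no earlier necessary and sufficient entropy condition for general kernels, even for the Rosenblatt noise $R_2$. Theorem \ref{thm:mod} is the corresponding result for modular H\"older spaces.

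Theorem \ref{thm:comp} states that, for $m\le n$, a multiple of $R_n$ dominates $R_m$ with respect to all even convex functionals. It also classifies all products of independent fractional fields under this relation. Theorem \ref{thm:cot} shows that the domination can be reversed in a Banach space precisely when the space has finite cotype. Thus a loss of regularity such as the one in \cite{CO} can only be seen in spaces that contain $\ell^N_\infty$ uniformly.

\subsection{Proof method and failure of the results for general chaoses}
Neither the entropy criterion nor the Gaussian lower bound holds for arbitrary chaos processes; compare \cite[Section 8.2]{Tal}.

\begin{counterexample}
Let $Y$ be a stationary Gaussian process on $\R$ whose metric entropy on $[0,1]$ is of order $1/\varepsilon$, and let $g$ be an independent standard Gaussian variable. Then $gY$ is a continuous stationary process in the second chaos. The operator and Hilbert--Schmidt norms of the increments of its kernel are comparable, so the entropy integral with $r=2$ diverges.
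\end{counterexample}

\begin{counterexample}
The matrix $(g_ig'_j)_{i,j\le N}$ has the same covariance as a standard Gaussian matrix. Its expected nuclear norm is of order $N$, while that of the Gaussian matrix is of order $N^{3/2}$.
\end{counterexample}

The proofs therefore use the structure of Wick powers. We first decouple, as in \cite{Kwa}, and expand each Gaussian factor in bumps on dyadic scales, in the spirit of Bony's paraproducts. Averaging over random signs then isolates the diagonals of the product, and this gives the comparison principle. The principle reduces the $r$th entropy integral to a product of $r$ fields. For $r\ge2$, the multiplier norm of a high-frequency kernel is nearly attained on functions concentrated in a very small ball. The fields imitate such functions, on all scales at once, near their thick points. We quantify this with the second moment method from Kahane's theory of multiplicative chaos \cite{Kah}. The exponential integrability condition that arises is akin to the duality for random Fourier series in \cite{MP}.

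\subsection{Organisation of the article}
Section \ref{sec:pre} introduces the noises and the multiplier norms. The theorems are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. Section \ref{sec:tools} develops the tools, and Section \ref{sec:proofs} contains the proofs of the theorems.

\section{Preliminaries: Hermite noises and multiplier norms}\label{sec:pre}

All functions are real. We write $\hat f(\xi)=\int f(x)\mathrm e^{-i\xi\cdot x}\dd x$ and $\tau_tf=f(\cdot-t)$, and we call the support of $\hat f$ the spectrum of $f$. Constants in $\lesssim$ and $\asymp$ depend only on $d$ and on the exponents involved, unless stated otherwise.

For $a\in(0,d)$, let $\D_a$ be the completion of the Schwartz space $\mathcal S$ in the norm
\[
\|f\|_a^2=\iint \frac{f(x)f(y)}{|x-y|^{a}}\dd x\dd y=\kappa_a\int|\hat f(\xi)|^2|\xi|^{a-d}\dd\xi .
\]
Its dual is the Sobolev space $\Hs_a=\dot H^{(d-a)/2}$, with norm $|u|_a^2=\kappa_a'\int|\hat u|^2|\xi|^{d-a}\dd\xi$ and scalar product $(\cdot,\cdot)_a$. It embeds in $L^{2d/a}$ and in $L^2+L^\infty$. Let $H=L^2(\R^d)$, and let $K_a$ be the positive multiple of $|x|^{-(a+d)/2}$ with $K_a*K_a=|x|^{-a}$. Convolution with $K_a$ maps $\D_a$ isometrically onto $H$, and $H$ isometrically onto $\Hs_a$.

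A \emph{noise of index $a$} is a bounded linear map $U:\D_a\to L^2(\Omega)$. The basic example is $G_a(f)=W(K_a*f)$, where $W$ is an $H$-isonormal process. If $a+b<d$, the distribution $\delta_f(x,y)=f(x)\delta(x-y)$ has norm $\|f\|_{a+b}$ in $\D_a\otimes\D_b$. Hence independent noises $U,V$ of indices $a,b$ have a product
\[
UV(f)=(U\otimes V)(\delta_f),
\]
which is a noise of index $a+b$. This product is associative and commutative. Gaussian series of Schwartz functions are multiplied term by term. Series of noises are understood to converge in $L^2(\Omega)$ on each $f$.

Fix $\Delta\in(0,d)$. An \emph{exponent vector} is a vector $\ba=(a_1,\dots,a_n)$ of positive numbers with sum $\Delta$. The formula
\[
A_\ba f(y_1,\dots,y_n)=\int f(x)\prod_{i=1}^nK_{a_i}(x-y_i)\dd x
\]
defines an isometry $A_\ba:\D_\Delta\to H^{\otimes n}$. With independent copies $W^i$ of $W$ and the multiple integral $W_n$, put
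\[
Z_\ba(f)=G^1_{a_1}\cdots G^n_{a_n}(f)=(W^1\otimes\dots\otimes W^n)(A_\ba f),\qquad
R_n(f)=\frac{1}{\sqrt{n!}}\,W_n\bigl(A_{(\Delta/n,\dots,\Delta/n)}f\bigr).
\]
We call $R_n$ the \emph{Hermite noise} of order $n$. It is the normalised Wick power ${:}G_{\Delta/n}^n{:}$. All these noises have variance $\|f\|_\Delta^2$, and $R_1=G_\Delta$.

For an exponent vector $\bc=(c_1,\dots,c_r)$ and $u_i=K_{c_i}*h_i$, we have $\langle f,u_1\cdots u_r\rangle=\langle A_\bc f,h_1\otimes\dots\otimes h_r\rangle$. Consequently,
\begin{equation}\label{eq:prod}
|u_1\cdots u_r|_{c_1+\dots+c_r}\le|u_1|_{c_1}\cdots|u_r|_{c_r}.
\end{equation}
The \emph{multiplier norm}
\[
\|f\|_\bc=\sup\{\langle f,u_1\cdots u_r\rangle:\ |u_i|_{c_i}\le1\}
\]
is translation invariant and at most $\|f\|_\Delta$, with equality if $r=1$.

We use the following known results. First, Lata\l a's theorem \cite{Lat} states that for $p\ge2$ the $L^p$-norm of $(W^1\otimes\dots\otimes W^n)(A)$ is comparable to $\sum_{\mathcal P}p^{|\mathcal P|/2}\|A\|_{\mathcal P}$. The sum runs over the partitions of $\{1,\dots,n\}$, and $\|A\|_{\mathcal P}$ is the supremum of $\langle A,\bigotimes_{I\in\mathcal P}x_I\rangle$ over unit vectors $x_I\in H^{\otimes I}$. The adjoint of the isometry $A_{(a_i)_{i\in I}}$ maps the unit ball onto the unit ball of $\Hs_{a_I}$, where $a_I=\sum_{i\in I}a_i$. Therefore, with $\ba(\mathcal P)=(a_I)_{I\in\mathcal P}$,
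\begin{equation}\label{eq:lat}
\|Z_\ba(f)\|_{L^p(\Omega)}\asymp\sum_{\mathcal P}p^{|\mathcal P|/2}\|f\|_{\ba(\mathcal P)},\qquad p\ge2.
\end{equation}
Second, let $M$ be the supremum of the absolute values of countably many elements of an $n$th Wiener chaos. The inequalities of \cite[Theorems 7 and 8]{CW} imply that
\begin{equation}\label{eq:cw}
\text{either}\quad M=\infty\ \text{a.s.}\qquad\text{or}\qquad\|M\|_{L^2(\Omega)}\le C_n\,\E M<\infty.
\end{equation}
Third, let $Q=[0,1]^d$ and let $Q_0$ be the set of its dyadic points. For a centred stationary $L^2$-continuous Gaussian process $Y$ on $\R^d$ with $L^2$-distance $d_Y$, Fernique's theorem \cite[Theorem 13.3]{LT} gives
\begin{equation}\label{eq:fer}
\int_0^\infty\sqrt{\log\mathcal N(Q,d_Y,\varepsilon)}\dd\varepsilon\lesssim\E\sup_{Q_0}|Y|.
\end{equation}

\section{Main results: Path regularity}\label{sec:main}

In this section, $Z$ is either $Z_\ba$ with $a_1\le\dots\le a_n$, or $R_n$, in which case we put $a_i=\Delta/n$. For $r=1,\dots,n$, define
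\[
\ba^{(r)}=(a_1,\dots,a_{r-1},a_r+\dots+a_n),\qquad\|f\|_{(r)}=\|f\|_{\ba^{(r)}}.
\]
For $f\in\D_\Delta$, let $X(t)=Z(\tau_tf)$, $t\in\R^d$, and
\[
d_r(s,t)=\|\tau_sf-\tau_tf\|_{(r)},\qquad J_r(f)=\int_0^\infty\bigl(\log\mathcal N(Q,d_r,\varepsilon)\bigr)^{r/2}\dd\varepsilon.
\]
Fix a radial $\Psi\in\mathcal S$ such that $\hat\Psi$ is non-increasing in $|\xi|$, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $k\ge0$, put
\[
L_k=2^{2^k},\qquad\widehat{P_kf}(\xi)=\hat\Psi(\xi/L_k)\hat f(\xi),\qquad f_k=P_{k+1}f-P_kf,\qquad\Sigma_r(f)=\sum_{k\ge0}2^{kr/2}\|f_k\|_{(r)}.
\]

\begin{theorem}\label{thm:cont}
For every $f\in\D_\Delta$,
\begin{equation}\label{eq:main}
\E\sup_{t\in Q_0}|X(t)|\asymp\|f\|_\Delta+\sum_{r=1}^nJ_r(f)\asymp\|f\|_\Delta+J_1(f)+\sum_{r=2}^n\Sigma_r(f).
\end{equation}
If these quantities are finite, then $X$ has a continuous version. Otherwise, $X$ is almost surely unbounded on the dyadic points of every ball.
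\end{theorem}

The condition $J_1(f)<\infty$ says that the Gaussian process $Y(t)=G_\Delta(\tau_tf)$, which has the same covariance as $X$, is continuous. The series $\Sigma_2,\dots,\Sigma_n$ are the exact price of non-Gaussianity. The same splitting occurs for moduli of continuity.

\begin{theorem}\label{thm:mod}
Let $\alpha\in(0,1)$, $\gamma\in\R$, $\Lambda(h)=\log(2+1/h)$ and $\omega(h)=h^\alpha\Lambda(h)^\gamma$. Then $X$ has a version with paths in the modular H\"older space $C^\omega(Q)$ if and only if $Y$ has such a version and
\begin{equation}\label{eq:mod}
d_r(0,h)=O\bigl(\omega(|h|)\Lambda(|h|)^{-r/2}\bigr)\quad\text{as }h\to0,\qquad r=2,\dots,n.
\end{equation}
\end{theorem}

Both theorems rest on a comparison principle that requires no stationarity.

\begin{definition}
For noises $U,V$ of the same index, we write $U\preceq V$ if
\[
\E\varphi\bigl(U(f_1),\dots,U(f_N)\bigr)\le\E\varphi\bigl(V(f_1),\dots,V(f_N)\bigr)
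\]
for all $N$, all $f_1,\dots,f_N$ and all even convex $\varphi:\R^N\to[0,\infty)$. We write $U\precsim V$ if $U\preceq CV$ for some constant $C$, and $U\simeq V$ if $U\precsim V\precsim U$.
\end{definition}

\begin{theorem}\label{thm:comp}
Let $\ba=(a_1\le\dots\le a_m)$ and $\bb=(b_1\le\dots\le b_n)$ be exponent vectors. Then $Z_\ba\precsim Z_\bb$ if and only if
\begin{equation}\label{eq:maj}
m\le n\qquad\text{and}\qquad a_1+\dots+a_s\ge b_1+\dots+b_s\quad\text{for }1\le s<m.
\end{equation}
Moreover, $R_n\simeq Z_{(\Delta/n,\dots,\Delta/n)}$. In particular,
\[
G_\Delta=R_1\precsim R_2\precsim R_3\precsim\cdots,
\]
and none of these relations can be reversed.
\end{theorem}

\begin{theorem}\label{thm:cot}
Let $n\ge2$ and let $F$ be a Banach space. Then $F$ has finite cotype if and only if there is a constant $C$ such that
\begin{equation}\label{eq:cot}
\E\Bigl\|\sum_iZ(f_i)x_i\Bigr\|^2\le C\,\E\Bigl\|\sum_iG_\Delta(f_i)x_i\Bigr\|^2
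\end{equation}
for all finite sequences $f_i\in\D_\Delta$ and $x_i\in F$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:comp}, the reverse of \eqref{eq:cot} holds in every Banach space. Let $B:\D_\Delta\to F$ be bounded and let $(e_i)$ be an orthonormal basis of $\D_\Delta$. If the Wiener integral $\sum_iR_n(e_i)Be_i$ converges in $L^2(\Omega;F)$, then $B$ is $\gamma$-radonifying. The converse holds whenever $F$ has finite cotype. For a class of spaces that includes the Lebesgue spaces, criteria of this kind were proved in \cite{CMO}.
\end{remark}

\section{Example: Hermite processes and their moving averages}\label{sec:ex}

In this section, $d=1$.

\subsection{Application to Hermite processes}
Let $\alpha\in(1/2,1)$ and $\Delta=2-2\alpha$. Up to a constant independent of $n$, the continuous version of $z_n^\alpha(t)=R_n(\mathbf 1_{[0,t]})$ is the Hermite process of order $n$ with Hurst parameter $\alpha$. The process $z_1^\alpha$ is the fractional Brownian motion. The next result covers all H\"older, Besov, Besov--Orlicz and $p$-variation norms at once.

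\begin{corollary}
Let $q:C([0,T])\to[0,\infty]$ be a lower semicontinuous seminorm and let $m\le n$. Then $\E q(z_m^\alpha)\le C\,\E q(z_n^\alpha)$, where $C$ depends only on $n$ and $\alpha$. If $q(z_n^\alpha)$ is finite with positive probability, then $q(z_m^\alpha)$ is finite almost surely.
\end{corollary}

\begin{proof}
By the Hahn--Banach theorem and separability, $q(x)=\sup_i|\int x\dd\mu_i|$ for a sequence of signed measures $\mu_i$. We have $\int z_n^\alpha\dd\mu_i=R_n(f_i)$ with $f_i=\int\mathbf 1_{[0,t]}\,\mu_i(\mathrm dt)$. Apply Theorem \ref{thm:comp}, monotone convergence and \eqref{eq:cw}.
\end{proof}

\subsection{Application to moving averages with logarithmic singularities}
For $\beta>1/2$, define $f,f^*\in\D_\Delta$ by
\[
\hat f(\xi)=|\xi|^{-\Delta/2}(\log|\xi|)^{-\beta}\mathbf 1_{\{|\xi|\ge2\}},\qquad\widehat{f^*}(\xi)=\mathrm e^{i\xi|\xi|}\hat f(\xi).
\]
The processes $X(t)=R_n(\tau_tf)$ and $X^*(t)=R_n(\tau_tf^*)$ have the same covariance.

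\begin{corollary}
Let $n\ge2$. The process $X$ has a continuous version if and only if $\beta>n/2$. The process $X^*$ has one whenever $\beta>1$.
\end{corollary}

So for $n\ge3$ and $1<\beta\le n/2$, one of the two processes is continuous and the other is nowhere locally bounded. The classical sufficient condition $\int(\log\mathcal N(Q,d_1,\varepsilon))^{n/2}\dd\varepsilon<\infty$ requires $\beta>(n+1)/2$ and is sharp for neither process.

\begin{proof}
We have $\|f_k\|_\Delta\lesssim2^{k(1/2-\beta)}$. By \eqref{eq:JS} below, $J_1(f)=J_1(f^*)$ is finite for $\beta>1$. By \eqref{eq:prod}, $\|\cdot\|_{(r)}\le\|\cdot\|_{(2)}$ for $r\ge2$. Write $\ba^{(2)}=(c_1,c_2)$.

Let $|u_i|_{c_i}\le1$ and let $\tilde u_i$ have Fourier transform $|\hat u_i|$. Since $|\hat f_k(\xi)|\lesssim2^{-k\beta}|\xi|^{-\Delta/2}$, the fractional Hardy inequality gives
\[
|\langle f_k,u_1u_2\rangle|\lesssim2^{-k\beta}\int|x|^{\Delta/2-1}|\tilde u_1\tilde u_2|\dd x\le2^{-k\beta}\prod_{i=1}^2\bigl\||x|^{(c_i-1)/2}\tilde u_i\bigr\|_{L^2}\lesssim2^{-k\beta}.
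\]
For the lower bound, use the test functions $L^{c/2}\Psi(L\,\cdot)$, where $L=L_{k+1}$ and $c$ runs over the entries of $\ba^{(r)}$. Their norms do not depend on $k$, and all Fourier transforms involved are non-negative. The region $L/2\le|\xi|\le L$ then gives $\|f_k\|_{(r)}\gtrsim2^{-k\beta}$ for $k\ge1$. Theorem \ref{thm:cont} yields the claim for $X$.

Let $f^{(j)}$ be the part of $f^*$ with frequencies $2^j\le|\xi|<2^{j+1}$. Plancherel's theorem and van der Corput's lemma give $\|f^{(j)}\|_{L^q}\lesssim2^{j/q-j\Delta/2}$ for $q=2$ and $q=\infty$, hence for all $q\ge2$. Split $u_1$ and $u_2$ at the frequency $2^{j-2}$. The product of the two low parts is annihilated by $f^{(j)}$. If the first factor is the high part of $u_1$, its $L^2$-norm is $\lesssim2^{j(c_1-1)/2}$, and the second factor is bounded in $L^{2/c_2}$. H\"older's inequality with $q=2/(1-c_2)$ bounds the pairing by $C2^{-jc_2}$. The other case is symmetric. Thus $\|f^{(j)}\|_{(2)}\lesssim2^{-j\Delta/n}$, and $\Sigma_r(f^*)<\infty$ for all $r\ge2$.
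\end{proof}

\section{Scale calculus: Domination of noises and thick points}\label{sec:tools}

\subsection{Rules of domination}
It suffices to test $\preceq$ on Lipschitz functions $\varphi$ and on $f_i\in\mathcal S$. The relation is transitive, is preserved by $L^2$-limits, and obeys the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $U$ has the law of a conditional expectation of $V$, then $U\preceq V$.
\item\label{R2} If $U_m\preceq c_mV$ with $c_m>0$ and $c=\sum_mc_m<\infty$, then $\sum_mU_m\preceq cV$.
\item\label{R3} If $U,V$ are centred Gaussian and $\E U(f)^2\le\E V(f)^2$ for all $f$, then $U\preceq V$.
\item\label{R4} If $U\preceq U'$ and $V$ is independent of both, then $UV\preceq U'V$.
\end{enumerate}
The first two rules are Jensen's inequality. In \ref{R3}, each finite-dimensional marginal of $V$ is that of $U$ plus an independent centred vector. For \ref{R4}, approximate $\delta_f$ by finite sums of elementary tensors and condition on $V$.

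The next lemma is the classical Gaussian decoupling inequality; see \cite{Kwa}.

\begin{lemma}\label{lem:dec}
$R_n\simeq Z_{(\Delta/n,\dots,\Delta/n)}$.
\end{lemma}

\begin{proof}
For independent random signs $\sigma=(\sigma_i)$, put $W^\sigma=n^{-1/2}\sum_i\sigma_iW^i$. For each value of $\sigma$, this is an isonormal process. Let $W=W^{(1,\dots,1)}$ and $\xi(A)=(W^1\otimes\dots\otimes W^n)(A)$. For symmetric $A$,
\[
\E[\xi(A)\mid W]=n^{-n/2}W_n(A),\qquad\E_\sigma[\sigma_1\cdots\sigma_nW_n^\sigma(A)]=n!\,n^{-n/2}\xi(A).
\]
Both identities follow for $A=h^{\otimes n}$ from the generating function of the Hermite polynomials, and extend by linearity and density. Apply Jensen's inequality and the evenness of $\varphi$.
\end{proof}

\subsection{Decomposition into scales}
For $\lambda=(j,k)\in\mathbb Z\times\mathbb Z^d$, write $\psi_\lambda(x)=\psi(2^jx-k)$. Let $g_\lambda,g_\lambda'$ be independent standard Gaussian variables.

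\begin{lemma}\label{lem:frame}
If $\psi\in\mathcal S$ has spectrum in $\{|\xi|\le2\}$ and $\int\psi\ne0$, then $\sum_\lambda2^{ja/2}g_\lambda\psi_\lambda\simeq G_a$.
\end{lemma}

\begin{proof}
Parseval's identity on $(-\pi,\pi)^d$ gives
\[
\sum_\lambda2^{ja}\langle f,\psi_\lambda\rangle^2=(2\pi)^{-d}\int|\hat f(\xi)|^2\sum_j2^{j(a-d)}|\hat\psi(2^{-j}\xi)|^2\dd\xi.
\]
Only indices with $2^j\ge|\xi|/2$ contribute. As $a<d$ and $\hat\psi(0)\ne0$, the inner sum is comparable to $|\xi|^{a-d}$. Apply \ref{R3}.
\end{proof}

Let $n$ be the largest order under consideration. Fix a non-zero $\phi\in\mathcal S$ with $\phi\ge0$ and spectrum in $\{|\xi|\le1/n\}$. Put
\[
S_j=\sum_kg_{j,k}\phi_{j,k},\qquad\Gamma_a=\sum_j2^{ja/2}S_j,
\]
and mark independent copies by primes or superscripts. By Lemma \ref{lem:frame} and \ref{R4}, any factor $G_a$ of a product may be replaced by $\Gamma_a$, up to $\simeq$.

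\begin{lemma}[Merging]\label{lem:merge}
If $a+b<d$, then
\[
G_{a+b}\precsim\sum_\lambda2^{j(a+b)/2}g_\lambda g'_\lambda\phi_\lambda^2\precsim G_aG_b'.
\]
\end{lemma}

\begin{proof}
In $\Gamma_a\Gamma'_b$, multiply both $g_\lambda$ and $g'_\lambda$ by $\sigma_\lambda$, where the $\sigma_\lambda$ are independent random signs. The law does not change. Averaging over the signs leaves exactly the displayed series, so \ref{R1} gives the second relation. The law of that series is unchanged if $g'_\lambda$ is replaced by $|g'_\lambda|$. Averaging over $g'$ and applying Lemma \ref{lem:frame} to $\phi^2$ gives the first relation.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
If $a+b=a'+b'<d$ and $0<a'<\min\{a,b\}$, then $G_aG'_b\precsim G_{a'}G'_{b'}$.
\end{lemma}

\begin{proof}
For $m\ge0$, let $\Pi_m=\sum_j2^{j(a+b)/2}S_{j-m}S'_j$. In $\Gamma_{a'}\Gamma'_{b'}$, multiply $S_{j-m}$ and $S'_j$ by the same random sign $\sigma_j$ and average over the signs. The result is $2^{-ma'/2}\Pi_m$. Hence $\Pi_m\preceq2^{ma'/2}\Gamma_{a'}\Gamma'_{b'}$. On the other hand,
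\[
\Gamma_a\Gamma'_b=\sum_{m\ge0}2^{-ma/2}\Pi_m+\sum_{m\ge1}2^{-mb/2}\tilde\Pi_m,
\]
where $\tilde\Pi_m$ is $\Pi_m$ with $S$ and $S'$ interchanged, and so has the same law. The series $\sum_m2^{m(a'-a)/2}$ and $\sum_m2^{m(a'-b)/2}$ converge, and \ref{R2} applies.
\end{proof}

\subsection{Thick points}
Fix an exponent vector $\bc=(c_1,\dots,c_r)$ and put
\[
M_\bc(f)=\Bigl\|\sup_{t\in Q_0}|Z_\bc(\tau_tf)|\Bigr\|_{L^2(\Omega)}\ge\|f\|_\Delta.
\]

\begin{lemma}\label{lem:thick}
Let $u_i\in\Hs_{c_i}$ and $\rho(t)=\sum_{i=1}^r(u_i,\tau_tu_i)_{c_i}$. Then
\[
|\langle f,u_1\cdots u_r\rangle|\le M_\bc(f)\Bigl(\int_Q\int_Q\mathrm e^{\rho(t-s)}\dd s\dd t\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $u_i=K_{c_i}*h_i$ and $\mathcal E_t=\prod_i\exp\bigl(W^i(\tau_th_i)-\frac12\|h_i\|_H^2\bigr)$. By the Cameron--Martin formula,
\[
\E[Z_\bc(\tau_tf)\mathcal E_t]=\langle f,u_1\cdots u_r\rangle,\qquad\E[\mathcal E_s\mathcal E_t]=\mathrm e^{\rho(t-s)}.
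\]
Average the first identity over a dyadic grid in $Q$ and apply the Cauchy--Schwarz inequality. Since $\rho$ is continuous, the claim follows as the mesh tends to zero.
\end{proof}

To use this lemma, we need nearly extremal functions that decorrelate quickly under translation. Such functions exist because there are at least two factors.

\begin{lemma}\label{lem:loc}
Let $r\ge2$. There are $C,\varepsilon>0$ and $\nu\in\mathbb N$ with the following property. For every $f\in\D_\Delta$ and $k\ge2$, there are $v_i\in\Hs_{c_i}$, $i=1,\dots,r$, such that
\begin{enumerate}[label=(\alph*)]
\item the spectrum of $v_i$ lies in $\{L_{k-1}\le|\xi|<L_{k+\nu}\}$;
\item $|(v_i,\tau_tv_i)_{c_i}|\le\min\{1,C(L_{k-1}|t|)^{-1}\}$ for all $t$;
\item $\|f_k\|_\bc\le C|\langle f,v_1\cdots v_r\rangle|+CL_k^{-\varepsilon}\|f\|_\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After approximating $f$ within $L_k^{-1}\|f\|_\Delta$, we may assume that $f\in\mathcal S$. Choose $\nu$ with $2^{\nu-1}(d-\Delta)\ge4d+2$. Put $\ell=L_{k-1}=L_k^{1/2}\ge4$ and $\bar\ell=L_{k+\nu-1}$. Recall that the spectrum of $f_k$ lies in $\{L_k\le|\xi|\le2L_{k+1}\}$.

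\emph{Step 1: Localisation in frequency.} Take $u_i$ with $|u_i|_{c_i}\le1$ and $\langle f_k,u_1\cdots u_r\rangle\ge\frac12\|f_k\|_\bc$. We remove from each $u_i$ in turn the frequencies outside $\{2\ell\le|\xi|\le\bar\ell\}$. This does not increase the norms. Let $w$ be the product of the other factors and $c'=\Delta-c_i>0$, so that $|w|_{c'}\le1$ by \eqref{eq:prod}.

Let $u$ be the part of $u_i$ with $|\xi|<2\ell$. Then $\|\hat u\|_{L^1}\lesssim\ell^{c_i/2}$ by the Cauchy--Schwarz inequality. As $2\ell\le L_k/2$, a shift by a frequency of $u$ changes the weight $|\xi|^{c'-d}$ on the spectrum of $f_k$ by a bounded factor. Minkowski's inequality gives
\[
|\langle f_k,uw\rangle|\le\|f_ku\|_{c'}\lesssim\ell^{c_i/2}\|f_k\|_{c'}\lesssim\ell^{c_i/2}L_k^{-c_i/2}\|f\|_\Delta=L_k^{-c_i/4}\|f\|_\Delta.
\]
Now let $u$ be the part with $|\xi|>\bar\ell$. Since $w$ is bounded in $L^2+L^\infty$,
\[
|\langle f_k,uw\rangle|\lesssim\|u\|_{L^2}\bigl(\|f_k\|_{L^2}+\|f_k\|_{L^\infty}\bigr)\lesssim\bar\ell^{\,(\Delta-d)/2}L_{k+1}^d\|f\|_\Delta\le L_k^{-1}\|f\|_\Delta.
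\]
Thus we may assume that all $u_i$ have spectrum in $\{2\ell\le|\xi|\le\bar\ell\}$ and that
\[
b:=\langle f_k,u_1\cdots u_r\rangle\ge\tfrac12\|f_k\|_\bc-CL_k^{-\varepsilon}\|f\|_\Delta.
\]
If $b\le0$, take $v_i=0$. Assume from now on that $b>0$.

\emph{Step 2: Localisation in space.} Let $\eta^0$ be the positive multiple of $\phi$ with $\int(\eta^0)^r=1$, and let $\eta^\mu(x)=x_\mu\eta^0(x)$ for $\mu=1,\dots,d$. For $z\in\R^d$, put
\[
\eta^\mu_z(x)=\eta^\mu(\ell x-z),\qquad m_i(z)^2=\sum_{\mu=0}^d|u_i\eta^\mu_z|_{c_i}^2.
\]
We have
\[
\widehat{u_i\eta^\mu_z}(\xi)=(2\pi)^{-d}\int_{|\zeta|\le1}\hat u_i(\xi-\ell\zeta)\,\widehat{\eta^\mu}(\zeta)\,\mathrm e^{-i\zeta\cdot z}\dd\zeta,
\]
and $|\xi|\asymp|\xi-\ell\zeta|$ wherever the integrand is non-zero. Minkowski's inequality gives $m_i(z)\lesssim1$. Plancherel's theorem in the variable $z$ gives $\int m_i(z)^2\dd z\lesssim1$. Because $r\ge2$, it follows that $\int\prod_im_i(z)\dd z\lesssim1$. Also,
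\[
b=\int\Bigl\langle f_k,\prod_i(u_i\eta^0_z)\Bigr\rangle\dd z.
\]
Hence there is a point $z$ with $\prod_im_i(z)>0$ such that the functions $v_i=u_i\eta_z^0/m_i(z)$ satisfy $\langle f_k,v_1\cdots v_r\rangle\gtrsim b$. Their spectra lie in $\{\ell\le|\xi|\le\bar\ell+\ell\}$, which gives (a).

Let $v=v_i(\cdot+z/\ell)$. The definition of $m_i$ gives $|v|_{c_i}\le1$ and $|x_\mu v|_{c_i}\le1/\ell$. Since $|\xi|\ge\ell$ on the spectrum of $v$, the gradient of $|\hat v(\xi)|^2|\xi|^{d-c_i}$ has $L^1$-norm $\lesssim1/\ell$. Up to a constant, $(v_i,\tau_tv_i)_{c_i}$ is the Fourier transform of this function. One integration by parts gives (b).

\emph{Step 3: Passage from $f_k$ to $f$.} The function $f_k$ is the convolution of $f$ with a kernel of $L^1$-norm at most $2\|\Psi\|_{L^1}$. Therefore $|\langle f,\tau_y(v_1\cdots v_r)\rangle|\gtrsim b$ for some $y$. Replacing every $v_i$ by $\tau_yv_i$ preserves (a) and (b) and gives (c).
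\end{proof}

\begin{proposition}\label{prop:low}
If $r\ge2$, then $\sum_{k\ge0}2^{kr/2}\|f_k\|_\bc\lesssim M_\bc(f)$.
\end{proposition}

\begin{proof}
Let $v_{i,k}$ be given by Lemma \ref{lem:loc}. Change the sign of $v_{1,k}$ if necessary, so that $\langle f,\prod_iv_{i,k}\rangle\ge0$. Let $\mathcal K$ be a finite set of integers $k\ge2$ that are congruent modulo $\nu+1$. Take independent random signs $\sigma_{i,k}$ for $i<r$, put $\sigma_{r,k}=\prod_{i<r}\sigma_{i,k}$, and define
\[
u_i=\delta\sum_{k\in\mathcal K}\sigma_{i,k}2^{k/2}v_{i,k}.
\]
By (a), the summands have disjoint spectra. By (b), the function $\rho$ of Lemma \ref{lem:thick} therefore satisfies
\[
\rho(t)\le r\delta^2\sum_{k\ge2}2^k\min\{1,C(L_{k-1}|t|)^{-1}\}\le C'\delta^2\bigl(1+\log^+(1/|t|)\bigr).
\]
Indeed, the terms with $L_{k-2}\le1/|t|$ sum to at most $8\log_2^+(1/|t|)$, and each other term is at most $C2^k/L_{k-2}$. Fix $\delta$ with $C'\delta^2=1/2$. Lemma \ref{lem:thick} then gives $|\langle f,u_1\cdots u_r\rangle|\lesssim M_\bc(f)$ for every choice of signs.

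The expectation of $\prod_i\sigma_{i,k_i}$ is one if $k_1=\dots=k_r$, and zero otherwise. Averaging over the signs yields
\[
\delta^r\sum_{k\in\mathcal K}2^{kr/2}\langle f,v_{1,k}\cdots v_{r,k}\rangle\lesssim M_\bc(f).
\]
Now use (c) and sum over the $\nu+1$ residue classes. The error terms and the indices $k=0,1$ contribute at most $C\|f\|_\Delta\le CM_\bc(f)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:comp}}
Assume \eqref{eq:maj} and let $\bb'=(b_1,\dots,b_{m-1},b_m+\dots+b_n)$. Lemma \ref{lem:merge} and \ref{R4} give $Z_{\bb'}\precsim Z_\bb$. Condition \eqref{eq:maj} says that $\bb'$ majorises $\ba$. By \cite[Lemma 2.B.1]{MOA}, $\ba$ is obtained from $\bb'$ by permutations and finitely many transfers. A transfer replaces two entries $a'<b'$ by two numbers in $(a',b')$ with the same sum. Lemma \ref{lem:transfer} and \ref{R4} apply to each transfer, so $Z_\ba\precsim Z_{\bb'}$.

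For the converse, let $f^L(x)=\phi(x)\cos(Lx_1)$ with $L$ large. We claim that, for every exponent vector $\bc$,
\begin{equation}\label{eq:osc}
\|f^L\|_\bc\asymp L^{(\max_ic_i-d)/2}.
\end{equation}
This is clear if $\bc$ has one entry, so let it have $r\ge2$ entries. For the lower bound, put the test function $f^L$, of norm $\asymp L^{(d-c_i)/2}$, in the place of the largest $c_i$, and put $\phi$ in all other places. For the upper bound, split each test function at the frequency $L/(2r)$. The product of all low parts is annihilated by $f^L$. Every other term contains a high part, whose $L^2$-norm is $\lesssim L^{(c_i-d)/2}$. The product $w$ of the remaining factors satisfies $\|\phi w\|_{L^2}\lesssim1$ by \eqref{eq:prod}. This proves \eqref{eq:osc}.

Put $\alpha_s=a_1+\dots+a_s$ and $\beta_s=b_1+\dots+b_s$, with $\alpha_0=\beta_0=0$. Among the partitions with $s+1$ blocks, the largest possible entry of $\ba(\mathcal P)$ is $\Delta-\alpha_s$. If $Z_\ba\precsim Z_\bb$, then \eqref{eq:lat} and \eqref{eq:osc} give
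\[
\max_{0\le s<m}p^sL^{-\alpha_s}\lesssim\max_{0\le s<n}p^sL^{-\beta_s}
\]
for all $p\ge2$ and all large $L$. Letting $p\to\infty$ shows that $m\le n$. For $1\le s<m$, take $p=L^{b_s}$. The maximum on the right is then attained at the index $s$, and $L\to\infty$ gives $\alpha_s\ge\beta_s$. The statements about $R_n$ follow from Lemma \ref{lem:dec}. \qed

\subsection{Proof of Theorem \ref{thm:cot}}
By Lemma \ref{lem:dec} and Lemma \ref{lem:frame}, we may replace $Z$ by
\[
\Gamma^1_{a_1}\cdots\Gamma^n_{a_n}=\sum_{\mathbf m}2^{-\mathbf m\cdot\ba/2}\Pi_{\mathbf m},\qquad\Pi_{\mathbf m}=\sum_j2^{j\Delta/2}\prod_{i=1}^nS^i_{j-m_i},
\]
where $\mathbf m$ runs over the vectors in $\mathbb N_0^n$ with $\min_im_i=0$. Suppose that $F$ has cotype $q<\infty$. It suffices to prove \eqref{eq:cot} for $\Pi_{\mathbf m}$, uniformly in $\mathbf m$. By symmetry, assume that $m_1=0$.

Put $V_j=\prod_{i\ge2}S^i_{j-m_i}$ and $V_{j,l}=V_j(2^{-j}l)$. Every moment of $V_\lambda$ is bounded uniformly in $\lambda$ and $\mathbf m$. Almost surel, $\phi_{j,k}V_j$ is a Schwartz function with spectrum in $\{|\xi|\le2^j\}$, so the sampling theorem gives
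\[
\phi_{j,k}V_j=\sum_{l\in\mathbb Z^d}\phi(l-k)V_{j,l}\Psi_{j,l}.
\]
Given $(V_j)$, the noise $\Pi_{\mathbf m}$ is Gaussian. By Young's convolution inequality, its conditional variance on $f$ is at most $C\sum_\lambda2^{j\Delta}V_\lambda^2\langle f,\Psi_\lambda\rangle^2$. Applying \ref{R3}, conditionally, yields
\[
\Pi_{\mathbf m}\preceq C\sum_\lambda2^{j\Delta/2}g_\lambda V_\lambda\Psi_\lambda,
\]
with $(g_\lambda)$ independent of $(V_\lambda)$.

We remove the multipliers $V_\lambda$ by a standard argument; compare \cite[Lemma 3.1]{HV}. For finitely many $y_\lambda\in F$, consider the operator $\mathcal T:\ell_\infty\to L^2(\Omega;F)$ given by $\mathcal Tc=\sum c_\lambda g_\lambda y_\lambda$. By the contraction principle, $\|\mathcal T\|^2=\E\|\sum g_\lambda y_\lambda\|^2$. The target space has cotype $q$. By Maurey's theorem \cite[Theorem 11.14]{DJT}, the $(q+1)$-summing norm of $\mathcal T$ is at most $C_F\|\mathcal T\|$. Pietsch's theorem provides a probability vector $(\mu_\lambda)$ with
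\[
\|\mathcal Tc\|\le C_F\|\mathcal T\|\Bigl(\sum_\lambda\mu_\lambda|c_\lambda|^{q+1}\Bigr)^{1/(q+1)}.
\]
Substituting $c=(V_\lambda)$, squaring and taking expectations gives $\E\|\sum g_\lambda V_\lambda y_\lambda\|^2\le C\,\E\|\sum g_\lambda y_\lambda\|^2$. Take $y_\lambda=2^{j\Delta/2}\sum_i\langle f_i,\Psi_\lambda\rangle x_i$, pass to the infinite series, and apply Lemma \ref{lem:frame} to $\Psi$. This proves \eqref{eq:cot}.

If $F$ does not have finite cotype, it contains the spaces $\ell_\infty^N$ uniformly by the Maurey--Pisier theorem \cite[Theorem 14.1]{DJT}. Let $f_l=\phi(\cdot-le_1)$, $l\le N$. Then $\E\max_lG_\Delta(f_l)^2\lesssim\log N$. By Lemma \ref{lem:merge} and \ref{R1}, we have $\sum_{l\le N}g_lg'_lf_l^2\precsim Z$, with a constant independent of $N$. L\'evy's inequality for sums of independent symmetric vectors gives
\[
\E\max_{l\le N}|Z(f_l)|\gtrsim\Bigl(\int\phi^3\Bigr)\E\max_{l\le N}|g_lg'_l|\gtrsim\log N.
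\]
So \eqref{eq:cot} fails. \qed

\subsection{Proof of Theorem \ref{thm:cont}}
If $\bc$ has $r$ entries, \eqref{eq:lat} shows that $\|f\|_\bc\asymp\limsup_{p\to\infty}p^{-r/2}\|Z_\bc(f)\|_{L^p}$. For a partition $\mathcal P$ with $r$ blocks, Theorem \ref{thm:comp} gives $Z_{\ba(\mathcal P)}\precsim Z_{\ba^{(r)}}$. Hence $\|f\|_{\ba(\mathcal P)}\lesssim\|f\|_{(r)}$, and
\begin{equation}\label{eq:mom}
\|Z(f)\|_{L^p(\Omega)}\lesssim\sum_{r=1}^np^{r/2}\|f\|_{(r)},\qquad p\ge2.
\end{equation}
We use this through the usual generic chaining bound; see \cite[Chapter 2]{Tal}.

\begin{lemma}\label{lem:chain}
Let $(f_\theta)_{\theta\in T}$ be a countable family in $\D_\Delta$ and let $\nu\ge1$. For $r\le n$ and $k\ge0$, let $\mathcal A_{r,k}$ be a partition of $T$ into at most $L_k^\nu$ cells. Let $D_{r,k}(\theta)$ be the $\|\cdot\|_{(r)}$-diameter of the cell that contains $\theta$. Then
\[
\E\sup_\theta|Z(f_\theta)|\lesssim_\nu\sup_\theta\|f_\theta\|_\Delta+\sup_\theta\sum_{r,k}2^{kr/2}D_{r,k}(\theta).
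\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. The common refinement of all $\mathcal A_{r,l}$ with $r\le n$ and $l\le k$ has at most $L_{k+1}^{n\nu}$ cells. Choose a point in each cell, and let $\pi_k\theta$ be the point chosen in the cell of $\theta$. Put $\delta_k(\theta)=\sum_r2^{kr/2}D_{r,k}(\theta)$. By \eqref{eq:mom}, the increment $Z(f_{\pi_{k+1}\theta}-f_{\pi_k\theta})$ has $L^p$-norm at most $C\delta_k(\theta)$ for $p=2^{k+2}$. There are at most $2^{n\nu p}$ such increments for each $k$. The probability that some increment exceeds $Cu\delta_k(\theta)$ is thus at most $\sum_k(2^{n\nu}/u)^{2^{k+2}}$, which is integrable at $u=\infty$. Finally, $Z(f_{\pi_k\theta})\to Z(f_\theta)$ in $L^2$, and $\pi_0$ takes boundedly many values.
\end{proof}

\emph{Upper bound.} Let $f\ne0$, and let $e_{r,k}$ be the infimum of all $\varepsilon$ with $\mathcal N(Q,d_r,\varepsilon)\le L_k$. Summation by parts gives $\sum_k2^{kr/2}e_{r,k}\lesssim J_r(f)$. The set $Q_0$ can be partitioned into at most $L_k$ cells of $d_r$-diameter at most $2e_{r,k}+L_k^{-1}\|f\|_\Delta$. Lemma \ref{lem:chain} gives
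\begin{equation}\label{eq:up}
\E\sup_{Q_0}|X|\lesssim\|f\|_\Delta+\sum_{r=1}^nJ_r(f).
\end{equation}

\emph{Entropy bound.} Divide $Q$ into $L_k^{2d}$ cubes of side $L_k^{-2}$. If $s$ and $t$ lie in the same cube, then
\[
d_r(s,t)\le\|\tau_{s-t}P_kf-P_kf\|_\Delta+2\|f-P_kf\|_{(r)}\le2\sqrt d\,L_k^{-1}\|f\|_\Delta+2\sum_{l\ge k}\|f_l\|_{(r)}.
\]
Denote the right side by $\varepsilon_k$. Then $\log\mathcal N(Q,d_r,\varepsilon_k)\lesssim2^k$, while $\mathcal N(Q,d_r,\varepsilon)=1$ for $\varepsilon>2\|f\|_\Delta$. Therefore, for $r=1,\dots,n$,
\begin{equation}\label{eq:JS}
J_r(f)\lesssim\|f\|_\Delta+\sum_k2^{kr/2}\varepsilon_k\lesssim\|f\|_\Delta+\Sigma_r(f).
\end{equation}

\emph{Lower bound.} Theorem \ref{thm:comp} gives $Z_{\ba^{(r)}}\precsim Z$ for every $r$. By \eqref{eq:cw}, it follows that $M_{\ba^{(r)}}(f)\lesssim\E\sup_{Q_0}|X|$. Apply \eqref{eq:fer} for $r=1$ and Proposition \ref{prop:low} for $r\ge2$ to obtain
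\[
\|f\|_\Delta+J_1(f)+\sum_{r=2}^n\Sigma_r(f)\lesssim\E\sup_{Q_0}|X|.
\]
Together with \eqref{eq:up} and \eqref{eq:JS}, this proves \eqref{eq:main}.

\emph{The dichotomy.} Suppose that all $J_r(f)$ are finite. Each process $Z(\tau_tP_kf)$ has a continuous version by Kolmogorov's criterion. The distances associated with $f-P_kf$ are at most $(1+\|\Psi\|_{L^1})d_r$, and their diameters tend to zero. Hence $J_r(f-P_kf)\to0$ by dominated convergence. By \eqref{eq:up}, $X$ is a uniform limit on $Q_0$, in mean, of uniformly continuous processes. Stationarity and $L^2$-continuity give a continuous version on $\R^d$.

Conversely, suppose that $X$ is bounded with positive probability on the dyadic points of some ball with rational centre and radius. By \eqref{eq:cw}, its supremum there is integrable. Finitely many dyadic translates of the ball cover $Q$, so the quantities in \eqref{eq:main} are finite. \qed

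\subsection{Proof of Theorem \ref{thm:mod}}
Let $T$ be the set of pairs $\theta=(s,t)$ of distinct points of $Q_0$, and put $f_\theta=(\tau_sf-\tau_tf)/\omega(|s-t|)$. By \eqref{eq:cw}, $X$ has a version in $C^\omega(Q)$ if and only if $\E\sup_T|Z(f_\theta)|<\infty$. The same holds for $Y$ and $G_\Delta$.

\emph{Necessity.} The condition on $Y$ follows from $G_\Delta\precsim Z$. For $|h|\le1/4$, let $f^h=\tau_hf-f$. Covering $Q$ by translates of $[1/4,3/4]^d$ and using stationarity gives $\E\sup_{t\in Q_0}|Z(\tau_tf^h)|\le C\omega(|h|)$. By Theorem \ref{thm:cont}, $\Sigma_r(f^h)\le C\omega(|h|)$ for $r\ge2$. For small $h$, choose $k$ with $L_k\le|h|^{-(1-\alpha)/2}<L_{k+1}$, so that $2^k\asymp\Lambda(|h|)$. Then
\[
\|f^h\|_{(r)}\le\|P_kf^h\|_\Delta+2^{-kr/2}\Sigma_r(f^h)\le2|h|^{(1+\alpha)/2}\|f\|_\Delta+C\omega(|h|)\Lambda(|h|)^{-r/2},
\]
which gives \eqref{eq:mod}.

\emph{Sufficiency.} We apply Lemma \ref{lem:chain}. Since $\E\sup_T|G_\Delta(f_\theta)|<\infty$, the norms $\|f_\theta\|_\Delta$ are bounded. Talagrand's majorising measure theorem \cite[Theorem 2.4.1]{Tal} provides partitions $\mathcal A_{1,k}$ with at most $L_k$ cells and $\sup_\theta\sum_k2^{k/2}D_{1,k}(\theta)<\infty$.

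Let $r\ge2$, and let $m(\theta)$ be the least $k\ge0$ with $|s-t|>1/L_k$. By \eqref{eq:mod}, $\|f_\theta\|_{(r)}\le C2^{-m(\theta)r/2}$. Define $\mathcal A_{r,k}$ as follows. First group the pairs by the value of $\min\{m(\theta),2k+1\}$. Then subdivide the groups with $m(\theta)\le k$ according to the dyadic cubes of side $L_k^{-N}$ that contain $s$ and $t$. Here $N$ is a large fixed integer, and the number of cells is at most a fixed power of $L_k$.

For $k<m(\theta)$, we have $D_{r,k}(\theta)\le C(2^{-m(\theta)r/2}+2^{-kr})$. On the set $\{m(\theta)\le k\}$, the map $\theta\mapsto f_\theta$ is H\"older continuous of order $\alpha/2$ for $\|\cdot\|_{(r)}$, with constant at most $CL_k^3$, again by \eqref{eq:mod}. If $N\ge8/\alpha$, then $D_{r,k}(\theta)\le C/L_k$ for $k\ge m(\theta)$. Hence $\sum_k2^{kr/2}D_{r,k}(\theta)$ is bounded uniformly in $\theta$, and Lemma \ref{lem:chain} completes the proof. \qed

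\end{document}
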